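\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\allowdisplaybreaks

\title{Capacity of Sticky Channels with\\ Truncated Geometric and Monotone Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
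\maketitle

\begin{abstract}
An additive-noise sticky channel lengthens each run of its input by an independent random amount. For unconstrained binary inputs and Bernoulli noise, its capacity is known from work of Bouette, Pearson, Con, and Ribeiro and of Metya and Mukherjee. We determine the capacity and the optimal input for \emph{every} truncated geometric noise distribution, \emph{every} alphabet size, and \emph{every} bound on the input runlengths. For Bernoulli noise this settles all remaining cases of the bounded-runlength problem and corrects one earlier formula.

We then turn to general noise with finite support. For every nondecreasing noise distribution, we prove that the capacity is given by a finite-dimensional convex program, and we disprove two natural strengthenings of this statement. We also find the second-order behavior of the capacity around uniform noise. In particular, the binary capacity for Bernoulli noise with parameter $1/2+\eps$, $\eps\downarrow0$, exceeds its value at $1/2$ by $(1.195\ldots+o(1))\eps^2$. Finally, for every noise distribution with support $\{0,\dots,m\}$, limiting runlengths to $\tau$ reduces the capacity $C$ by $\Theta(2^{-C\tau})$.
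\end{abstract}

\tableofcontents

\section{Introduction}

Exact capacity formulas are rare for channels with synchronization errors. Sticky channels, which change only the lengths of runs, are a natural place to look for them, because their capacity is the capacity per unit cost of a memoryless channel acting on runlengths~\cite{Mit08,Ver90}.

Bouette, Pearson, Con, and Ribeiro~\cite{BPCR26} introduced the sticky channels for which this memoryless channel is additive. For binary inputs and Bernoulli noise with parameter $p$, they found the capacity $C(p)$ when $p\le 1/2$. For $p>1/2$ they gave an upper bound and conjectured that it is tight, which Metya and Mukherjee~\cite{MM26} then proved.

Several problems from~\cite{BPCR26} remained. With runlengths bounded by $\tau$, a constraint motivated by DNA-based storage, that work leaves open the range $p>1/2$ and, for even $\tau$, an interval of $p$ ending at $1/2$. Beyond Bernoulli noise, it gives the exact capacity for geometric noise and its truncations, but only when the probabilities do not increase. Its bounds on $C(1/2+\eps)-C(1/2)$ have different orders, $\eps^2$ and $\eps$. We resolve these three problems.

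\subsection{The channel model}

Throughout, the noise $Z\sim\cN$ has probabilities $p_0,\dots,p_m>0$ on $\{0,\dots,m\}$, where $m\ge1$, and has mean $\mu$. Entropy and mutual information are in nats. Capacities are in bits, and $\log=\log_2$.

\begin{definition}
Let $q\ge2$ and $\tau\in\{2,3,\dots\}\cup\{\infty\}$. The channel accepts $q$-ary strings whose runs have length at most $\tau$, and adds an independent copy of $Z$ to the length of each run. Its capacity per input symbol is $\Capa_q(\cN,\tau)$.
\end{definition}

We write $L=m+1$ and $n=\tau+m$. We represent a runlength as $X+1$, so that $0\le X<\tau$, and the output $Y=X+Z$ satisfies $0\le Y<n$. For $r\in(0,1)$ define
\begin{equation}\label{eq:W}
W_\tau(r)=\sup_{X:\,\E[X]<\infty}e^{H(Y)}r^{\E[Y]},
\qquad
\Phi_\tau(r)=e^{-H(Z)}r^{1-\mu}\,W_\tau(r).
\end{equation}
The supremum is attained by a unique distribution (Lemma~\ref{lem:cert}), which we call the \emph{optimal input} at $r$. It \emph{uses} the runlength $\ell$ if $\Pr[X+1=\ell]>0$. The function $W_\tau$ determines the capacity for all alphabets at once, by the following standard reduction (see Appendix~\ref{app:reduction}).

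\begin{lemma}\label{lem:reduction}
The function $\Phi_\tau$ is continuous and strictly increasing, and $(q-1)\Phi_\tau(r)=1$ has a unique solution $r_*\in(0,1)$. It satisfies $1/q\le r_*\le1/(q-1)$ and
\[
\Capa_q(\cN,\tau)=-\log r_*.
\]
The optimal input at $r_*$ achieves this capacity.
\end{lemma}

Using only runlengths congruent to $1$ modulo $L$ gives a zero-error code. As in~\cite{BPCR26}, we call this \emph{naive runlength-constrained (RLC) coding}. For $\tau=\infty$ its rate is $\log\varphi$, where $\varphi$ is the positive root of $x^{m+1}-(q-1)x^m-1$.

\subsection{An overview of the results}

\subsubsection{Bernoulli and truncated geometric noise}

The noise is \emph{truncated geometric with ratio $\delta>0$} if $p_z$ is proportional to $\delta^z$. Bernoulli noise is the case $m=1$, $\delta=p/(1-p)$. Our main theorem covers all values of all parameters.

One case needs some notation. Put $\rho=r/\delta$. Given $t\in\{1,\dots,m\}$, let $A=\{0,\dots,t-1\}$ and $B=\{t,\dots,m\}$. Set $w_A=\sum_{y\in A}\delta^y$ and $\bar y_A=w_A^{-1}\sum_{y\in A}y\delta^y$, and define $w_B,\bar y_B$ likewise. Finally, let
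\[
F_A(\xi)=w_A\rho^{\bar y_A}e^{\xi/w_A},\qquad
F(\xi)=F_A(\xi)+w_B\rho^{\bar y_B}e^{-\xi/w_B},\qquad
\xi_0=\frac{(\bar y_B-\bar y_A)\ln\rho}{1/w_A+1/w_B}.
\]
Thus $\xi_0$ is the minimizer of $F$.

\begin{theorem}\label{thm:main}
Let $\cN$ be truncated geometric with ratio $\delta>0$, let $2\le\tau\le\infty$, and let $r\in(0,1)$.
\begin{enumerate}
\item If $\delta<r$ or $\delta>1$, then
\begin{equation}\label{eq:full}
W_\tau(r)=\min_{\gamma_0+\dots+\gamma_m=0}\ \sum_{0\le y<n}r^y\exp\bigl(\delta^{-y}\gamma_{y\bmod L}\bigr),
\end{equation}
and the optimal input uses every allowed runlength.

\item If $r\le\delta\le1$, and $\tau=\infty$ or $\tau\equiv1\pmod L$, then $\Phi_\tau(r)=r(1-r^n)/(1-r^L)$, where $r^\infty=0$. The optimal input uses exactly the allowed runlengths congruent to $1$ modulo $L$.

\item If $r\le\delta\le1$ and $\tau=KL+t+1$ with $K\ge0$ and $1\le t\le m$, then
\begin{equation}\label{eq:mixed}
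W_\tau(r)=\min_{\xi\in\R}\Bigl\{\sum_{k=0}^Kr^{kL}F\bigl(\min\{\xi\delta^{-kL},\xi_0\}\bigr)+r^{(K+1)L}F_A\bigl(\xi\delta^{-(K+1)L}\bigr)\Bigr\}.
\end{equation}
Let $\xi^*$ be the minimizer and let $j$ be the number of $k\in\{0,\dots,K\}$ with $\delta^{kL}\xi_0>\xi^*$. The optimal input uses exactly the allowed runlengths congruent to $1$ modulo $L$, together with $\tau,\tau-L,\dots,\tau-(j-1)L$. Moreover, $j\ge1$ and
\begin{equation}\label{eq:jbound}
|\xi_0|\,\delta^{-(j-1)L}\le w_B\ln(2\rho^{-m}).
\end{equation}
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:reduction}, this determines $\Capa_q(\cN,\tau)$. The proof, in Section~\ref{sec:geom}, also gives the optimal probabilities.

For $q=2$, the following cases were known: $\tau=\infty$ with $\delta\le1$~\cite[Theorems 1.4 and 5.2--5.4]{BPCR26}; $\tau=\infty$ with $m=1$ and $\delta>1$~\cite{MM26}; and item 2 with $m=1$~\cite[Theorem 4.1]{BPCR26}.

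\paragraph{Consequences for Bernoulli noise.}
Let $q=2$, so that $\varphi$ is the golden ratio, and fix $1/\varphi^2<p<1/2$. For large even $\tau$, it was known that the capacity-achieving input omits some runlength~\cite[Lemma 4.6]{BPCR26}. Since $r_*\to1/\varphi<\delta$ as $\tau\to\infty$ (Theorem~\ref{thm:tau} below), item 3 identifies the support. It consists of all odd runlengths and the $j$ largest even ones, and by \eqref{eq:jbound} the number $j$ stays bounded as $\tau$ grows.

For small $p$ and finite $\tau$, item 1 corrects~\cite[Theorem 4.4]{BPCR26}. The value stated there corresponds to $\gamma=0$ in \eqref{eq:full}. Apart from one boundary case, it is strictly larger than the capacity (Remark~\ref{rem:correction}).

For the DNA alphabet $q=4$ and $\tau=\infty$, naive RLC coding is optimal exactly when $2/(5+\sqrt{13})\le p\le1/2$.

\subsubsection{General noise}

\paragraph{Three regimes.}
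The three regimes of the Bernoulli channel have counterparts for noise with no parametric form. For $N\ge0$, let
\[
W^{(N)}(r)=\inf\Bigl\{\sum_{y\ge0}r^ye^{g(y)}\ :\ \sum_zp_zg(x+z)\ge0\text{ for all }x\ge0,\text{ with equality for }x\ge N\Bigr\}.
\]
The equalities determine $g$ from its first $N+m$ values, so this is a convex program in $N+m$ variables. It always bounds $W_\infty(r)$ from above. For $m=1$, the program $W^{(0)}$ gives the upper bound of~\cite[Theorem 1.5]{BPCR26}.

\begin{restatable}{theorem}{regimes}\label{thm:regimes}
Let $\tau=\infty$ and $r\in(0,1)$, and consider the ratios $p_{z+1}/p_z$ for $0\le z<m$.
\begin{enumerate}
\item If all ratios are at most $r$, then $W_\infty(r)=1/(1-r)$.
\item If all ratios lie in $[r,1]$, then $\Phi_\infty(r)=r/(1-r^L)$. In particular, $\Capa_q(\cN,\infty)=\log\varphi$ whenever all ratios lie in $[1/\varphi,1]$.
\item If all ratios are at least $1$, then $W_\infty(r)=W^{(N)}(r)$ for some finite $N$ depending on $\cN$ and $r$. Let $d$ be the largest divisor of $L$ such that $p_z$ is constant on each block $\{kd,\dots,kd+d-1\}$. The optimal input uses only runlengths congruent to $1$ modulo $d$, and it uses all but finitely many of them.
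\end{enumerate}
\end{restatable}

Item 3 is the substantial part, and it suggests two stronger statements. One is that $N=0$ always suffices for nondecreasing noise, as it does for truncated geometric noise. The other is that monotonicity can be replaced by the condition that all zeros of $\sum_zp_zw^z$ lie in the open unit disk, which for Bernoulli noise means $p>1/2$. Both are false.

\begin{restatable}{proposition}{counter}\label{prop:counter}
The following hold for all sufficiently small $r$, and hence at $r_*$ for all sufficiently large $q$.
\begin{enumerate}
\item If $(p_0,p_1,p_2)=(1,2,2)/5$, then $W^{(0)}(r)>W_\infty(r)$.
\item If $\cN$ is binomial with $3$ trials and success probability $0.51$, then $W^{(N)}(r)>W_\infty(r)$ for every $N$.
\end{enumerate}
\end{restatable}

We do not give a bound on $N$ in Theorem~\ref{thm:regimes}, nor a formula for noise whose ratios fall in different regimes. The next two results need no assumption on the ratios.

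\paragraph{Nearly uniform noise.}
To second order, the gain over naive RLC coding depends only on the increasing part of the noise.

\begin{restatable}{theorem}{nearuniform}\label{thm:uniform}
Fix $m$ and $q$, and put $R=\varphi^{-L}$. Write $p_z=1/L+f_z$, and let $f^*$ be the Euclidean projection of $f$ onto the cone of nondecreasing vectors in $\R^L$. As $f\to0$,
\[
\Capa_q(\cN,\infty)=\log\varphi+\frac{L^3R\,(\ln\varphi)^2}{2(1-R)(1+mR)\ln2}\,\|f^*\|_2^2+o\bigl(\|f\|_2^2\bigr).
\]
\end{restatable}

For $m=1$ and $q=2$, this closes the gap between~\cite[Theorems 3.4 and 3.5]{BPCR26}. As $\eps\downarrow0$,
\[
C(1/2+\eps)=\log\varphi+\frac{8(\ln\varphi)^2}{\sqrt5\,\ln2}\,\eps^2+o(\eps^2).
\]

\paragraph{The price of bounding runlengths.}
For Bernoulli noise with $p>1/2$, the loss from bounding runlengths was known to be $O(\log\tau/\tau)$~\cite[Theorem 3.10]{BPCR26}. We find its exact order for all noise distributions.

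\begin{restatable}{theorem}{taurate}\label{thm:tau}
For every $\cN$, finite $\tau$, and $r\in(0,1)$,
\[
(1-r^\tau)W_\infty(r)\le W_\tau(r)\le(1-r^{\tau+m})W_\infty(r).
\]
Consequently, for fixed $\cN$ and $q$, and $C=\Capa_q(\cN,\infty)$, we have $C-\Capa_q(\cN,\tau)=\Theta(2^{-C\tau})$.
\end{restatable}

\subsection{Further related work}

We certify optimality through the conditions of Abdel-Ghaffar~\cite{AG93}. Writing a candidate output as a geometric sequence times $e^{g(y)}$ is taken from~\cite{BPCR26}.

Metya and Mukherjee~\cite{MM26} prove that their candidate input is positive by showing that certain differences change sign at most once. Their positivity lemma also covers the finitely supported outputs that correspond to $m=1$, $\delta\ge1$, and even $\tau$. Section~\ref{sec:full} uses an argument of the same kind in each residue class modulo $L$.

The support in item 3 of Theorem~\ref{thm:main} has a continuous precedent. For uniform noise with a peak constraint, Oettli~\cite{Oet74} found an optimal input on two interleaved grids. Stapmanns, Eilers, Dias, K\"uhn, and Pfister~\cite{SEDKP25} showed that a concave cost removes an initial part of one grid, while a strictly convex cost leads to full support. Our case $\delta=1$ is the lattice analog of their linear-cost case. The construction in Section~\ref{sec:mixed} is an instance of pooling adjacent violators in isotonic regression~\cite{BBBB72}.

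The proof of item 3 of Theorem~\ref{thm:regimes} borrows the multiplier method from the stability theory of feedback systems with a monotone nonlinearity~\cite{WB68,ZF68}. Kova\v{c}evi\'c~\cite{Kov26} found exact capacities for a different family, the sticky repeat channels, and Appendix~\ref{app:reduction} follows his $q$-ary form of the runlength reduction.

\section{Preliminaries}

\subsection{Notation}

We write $\N=\{0,1,\dots\}$, $\lambda=-\ln r$, and $D(\cdot\|\cdot)$ for relative entropy. Since $I(X;Y)=H(Y)-H(Z)$, definition \eqref{eq:W} says that
\begin{equation}\label{eq:Phi}
\ln\Phi_\tau(r)=\sup_X\bigl\{I(X;Y)-\lambda\,\E[X+1]\bigr\}.
\end{equation}
The input alphabet is normally $\cX=\{x\in\N:x<\tau\}$. In this section we allow any $\cX\subseteq\N$ containing $0$, and write $W$ for the corresponding supremum in \eqref{eq:W}. The output alphabet is $\cY=\cX+\{0,\dots,m\}$. For $g:\cY\to\R$ put
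\[
s_g(x)=\sum_zp_zg(x+z),\qquad M_g=\sum_{y\in\cY}r^ye^{g(y)},\qquad Q_g(y)=r^ye^{g(y)}/M_g.
\]
We call $g$ \emph{feasible} if $M_g<\infty$ and $s_g\ge0$ on $\cX$.

\subsection{Certificates of optimality}

Suppose that $M_g<\infty$, that $s_g$ is bounded below, and that $\E[X]<\infty$. Averaging the equality $\E[-\ln Q_g(x+Z)]=\ln M_g+\lambda(x+\mu)-s_g(x)$ over $X$ gives
\begin{equation}\label{eq:identity}
H(Y)-\lambda\,\E[Y]=\ln M_g-\E[s_g(X)]-D(P_Y\|Q_g).
\end{equation}

\begin{definition}
Let $a:\cX\to[0,\infty)$ satisfy $a(x)=O(r^x)$, and extend it by zero to all integers. Put $Q(y)=\sum_zp_za(y-z)$. We call $a$ a \emph{certificate} if $Q>0$ on $\cY$ and the function $g(y)=\ln(Q(y)/r^y)$ satisfies
\[
s_g(x)\ge0\quad\text{and}\quad a(x)s_g(x)=0\qquad\text{for all }x\in\cX.
\]
\end{definition}

When discussing a certificate, we use $Q$, $g$, and $s=s_g$ in this sense.

\begin{lemma}\label{lem:cert}
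For every $r\in(0,1)$ there is a unique certificate $a$, and the following hold.
\begin{enumerate}
\item $W=\sum_xa(x)=M_g$, and $P=a/W$ is the unique optimal input.
\item Every feasible $g'$ has $M_{g'}\ge W$. If $g_i$ are feasible and $M_{g_i}\to W$, then $g_i\to g$ pointwise.
\item The function $g$ is bounded, and $P(x)\le r^x$ for all $x$.
\end{enumerate}
In particular, for $\cX=\N$, we have $W^{(N)}(r)=W_\infty(r)$ if and only if $s(x)=0$ for all $x\ge N$.
\end{lemma}

\begin{proof}
First let $\cX$ be finite. The function $\sum_yQ(y)(1-\ln(Q(y)/r^y))$ of $a\ge0$ is continuous and tends to $-\infty$ at infinity, so it has a maximizer. There $Q>0$, because $-u\ln u$ has infinite slope at $0$. The partial derivative in $a(x)$ is $-s(x)$, so the maximizer is a certificate.

If $a(x)>0$, then $Q(x+z)\ge p_za(x)$ gives $0=s(x)\ge\ln a(x)-H(Z)+\lambda(x+\mu)$. Hence
\begin{equation}\label{eq:abound}
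a(x)\le e^{H(Z)}r^{x+\mu}.
\end{equation}
It follows that $g\le H(Z)+\lambda m$. Then $s\ge0$ forces $g\ge-(H(Z)+\lambda m)/\min_zp_z$. These bounds do not depend on $\cX$. For infinite $\cX$, a pointwise subsequential limit of certificates for finite truncations is therefore a certificate with the same bounds.

By \eqref{eq:identity}, $W\le M_{g'}$ for every feasible $g'$. For a certificate, both subtracted terms in \eqref{eq:identity} vanish at the input $a/M_g$. So $W=M_g$, and every optimal input has output $Q_g$. Since $p_0>0$, the output determines the input. This proves item 1 and uniqueness.

Applying \eqref{eq:identity} to $g_i$ and the optimal input gives $D(Q_g\|Q_{g_i})\to0$, which proves item 2. Finally, the input $X=0$ shows that $W\ge e^{H(Z)}r^\mu$, so \eqref{eq:abound} gives $P(x)\le r^x$.
\end{proof}

\section{The truncated geometric additive-noise sticky channel}\label{sec:geom}

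We prove Theorem~\ref{thm:main} by constructing a certificate in each of its three cases.

\subsection{When does naive RLC coding suffice?}

Item 2 is a special case of the following lemma, which holds for general noise.

\begin{lemma}\label{lem:rlc}
Suppose that $r\le p_{z+1}/p_z\le1$ for $0\le z<m$, and that $\tau=\infty$ or $\tau\equiv1\pmod L$. Then $\Phi_\tau(r)=r(1-r^n)/(1-r^L)$. The optimal input is proportional to $r^x$ on the multiples of $L$ in $\cX$, and is zero elsewhere.
\end{lemma}

\begin{proof}
Let $a(x)=e^{H(Z)}r^{x+\mu}$ for multiples $x$ of $L$ in $\cX$, and $a(x)=0$ otherwise. The resulting $g$ is $L$-periodic, with
\begin{equation}\label{eq:g0}
g(z)=H(Z)+\ln p_z+\lambda(z-\mu)\qquad(0\le z\le m).
\end{equation}
Thus $s(kL)=\sum_zp_zg(z)=0$. On $\{0,\dots,m\}$, the sequence $p_z$ is nonincreasing and $g(z)$ is nondecreasing. By the rearrangement inequality,
\[
s(x)=\sum_zp_z\,g\bigl((x+z)\bmod L\bigr)\ge\sum_zp_zg(z)=0.
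\]
So $a$ is a certificate, and summing it gives the formula.
\end{proof}

\subsection{The $\delta<r$ and $\delta>1$ settings}\label{sec:full}

For the other two cases we rescale so that convolution with the noise becomes a sum over a window. Write $a(x)=\delta^xb(x)/p_0$ and $Q(y)=\delta^yv(y)$, and put $h(y)=\delta^yg(y)$ and $\sigma(x)=\delta^xs(x)/p_0$. Since $p_z=p_0\delta^z$,
\begin{equation}\label{eq:window}
v(y)=\sum_{z=0}^mb(y-z),\qquad h(y)=\delta^y\bigl(\ln v(y)-y\ln\rho\bigr),\qquad\sigma(x)=\sum_{z=0}^mh(x+z).
\end{equation}
We need $b$ to vanish outside $\cX$, and $b\ge0$, $\sigma\ge0$, $b\sigma=0$ on $\cX$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
Read the indices of $\gamma$ modulo $L$. Assume first that $\tau<\infty$ or $\delta>1$. The objective in \eqref{eq:full} is then finite and differentiable. It tends to infinity with $\max_i\gamma_i$, so it has a minimizer $\gamma$ on the hyperplane $\sum_i\gamma_i=0$. Put
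\[
v(y)=\rho^y\exp(\delta^{-y}\gamma_y)\quad(0\le y<n),
\]
and $v(y)=0$ for all other integers $y$. Then $h(y)=\gamma_y$, so $\sigma=0$. The Lagrange conditions say that $v$ has the same sum over every residue class modulo $L$. Hence the differences $\Delta(y)=v(y)-v(y-1)$ sum to zero over every class. Define
\begin{equation}\label{eq:b}
b(x)=\sum_{k\ge0}\Delta(x-kL).
\end{equation}
Then $\sum_{z=0}^mb(y-z)=\sum_{y'\le y}\Delta(y')=v(y)$, as \eqref{eq:window} requires. Clearly $b(x)=0$ for $x<0$. If $x\ge\tau$, then $x+L>n$, so \eqref{eq:b} is the sum over a whole class and $b(x)=0$.

It remains to show that $b(x)>0$ for $0\le x<\tau$. For $0<y<n$, the sign of $\Delta(y)$ is the sign of
\[
\delta^y\ln\frac{v(y)}{v(y-1)}=\delta^y\ln\rho+(\gamma_y-\delta\gamma_{y-1}).
\]
The term in parentheses is constant on each class. The term $\delta^y\ln\rho$ is strictly decreasing in $y$, because $\ln\delta$ and $\ln\rho$ have opposite signs. Also $\Delta(0)>0$, and $\Delta(n)<0$ if $n$ is finite. So along the class of $x$ in $[0,n]$, the positive values of $\Delta$ come first, then at most one zero, then the negative values.

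This class contains both $x$ and $x+L$, and its sum is zero, so both signs occur. Every nonempty proper initial segment therefore has a positive sum. One such sum is $b(x)$.

If $\tau=\infty$ and $\delta<r$, the objective in \eqref{eq:full} is finite only at $\gamma=0$. Then $v(y)=\rho^y$ is strictly increasing, and \eqref{eq:b} is again positive.

In all cases $a(x)\le Q(x)/p_0=O(r^x)$. So $a$ is a certificate with full support, and $M_g$ is the right-hand side of \eqref{eq:full}.
\end{proof}

\begin{remark}\label{rem:correction}
Let $m=1$, $q=2$, and $\tau<\infty$, and let $r$ solve $e^{-H(Z)}r^{1-p}\sum_{y=0}^\tau r^y=1$. Theorem 4.4 of~\cite{BPCR26} states that the capacity is $-\log r$ whenever $\delta\le r$. However, $g(y)=\beta(-1/\delta)^y$ is feasible for every $\beta$, and the derivative of $M_g$ at $\beta=0$ is $\sum_{y=0}^\tau(-\rho)^y$. This is nonzero unless $\rho=1$ and $\tau$ is odd. Outside that case $\Phi_\tau(r)<1$, so the capacity is strictly smaller than $-\log r$. The input constructed there is only guaranteed to satisfy the first $\tau$ of the $\tau+1$ convolution equations. The results of~\cite{BPCR26} for $\tau=\infty$ are not affected.
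\end{remark}

\subsection{Completing the region $r\le\delta\le1$}\label{sec:mixed}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Here $\rho\le1$, so $\xi_0\le0$. The numbers $\xi_k=\delta^{kL}\xi_0$ are therefore nonpositive and nondecreasing in $k$. Put
\[
\alpha_k(\xi)=\rho^{kL+\bar y_A}\exp\bigl(\xi\delta^{-kL}/w_A\bigr),\qquad
\beta_k(\xi)=\rho^{kL+\bar y_B}\exp\bigl(-\xi\delta^{-kL}/w_B\bigr).
\]
The difference $\alpha_k(\xi)-\beta_k(\xi)$ is strictly increasing and vanishes at $\xi_k$. The derivative of the objective in \eqref{eq:mixed} is
\[
\sum_{k=0}^K\min\{\alpha_k(\xi)-\beta_k(\xi),0\}+\alpha_{K+1}(\xi).
\]
It is continuous and strictly increasing, tends to $-\infty$ as $\xi\to-\infty$, and is positive at $\xi_K$. So there is a unique minimizer $\xi^*$, and $\xi^*<\xi_K\le0$. Let $k_0$ be the least $k$ with $\xi_k>\xi^*$. Then $j=K+1-k_0\ge1$.

Set $\eta_k=\min\{\xi_k,\xi^*\}$ for $0\le k\le K+1$, and abbreviate $\alpha_k=\alpha_k(\eta_k)$ and $\beta_k=\beta_k(\eta_k)$. We have $\beta_k=\alpha_k$ for $k<k_0$ and $\beta_k>\alpha_k$ for $k\ge k_0$. The vanishing of the derivative at $\xi^*$ reads
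\begin{equation}\label{eq:balance}
\alpha_{K+1}=\sum_{k=0}^K(\beta_k-\alpha_k).
\end{equation}

\emph{The input.} Let $b_k=\alpha_k-\sum_{i<k}(\beta_i-\alpha_i)$ for $0\le k\le K+1$. For $0\le k\le K$ define
\[
b(kL)=b_k,\qquad b(kL+t)=\sum_{i\le k}(\beta_i-\alpha_i),
\]
and let $b$ vanish elsewhere. Then $b(kL+t)$ is zero for $k<k_0$ and positive for $k\ge k_0$. For $k\le k_0$ we have $b_k=\alpha_k>0$. For $k_0<k\le K+1$, the inequalities $\xi^*<0$ and $\rho\le1$ give
\[
b_k-b_{k-1}=\alpha_k-\beta_{k-1}<\rho^{kL+\bar y_A}-\rho^{(k-1)L+\bar y_B}\le0.
\]
Since $b_{K+1}=0$ by \eqref{eq:balance}, we get $b_k>0$ for all $k\le K$. So $b\ge0$, and its support is as claimed.

\emph{The output.} The set $\cY$ is partitioned into the cells $kL+A$ for $0\le k\le K+1$ and $kL+B$ for $0\le k\le K$. By \eqref{eq:window}, $v=\alpha_k$ on $kL+A$ and $v=\beta_k$ on $kL+B$. For the last cell this uses \eqref{eq:balance}. It follows that $\sum_y\delta^yv(y)$ is the right-hand side of \eqref{eq:mixed}.

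\emph{The conditions on $\sigma$.} The definitions of $\bar y_A$ and $\bar y_B$ give
\[
\sum_{y\in kL+A}h(y)=\eta_k,\qquad\sum_{y\in kL+B}h(y)=-\eta_k.
\]
Hence $\sigma(kL)=0$ and $\sigma(kL+t)=\eta_{k+1}-\eta_k\ge0$ for $0\le k\le K$, with equality for $k\ge k_0$. In particular, $b\sigma=0$.

Now let $x_0<x_1$ be consecutive terms of $0,t,L,L+t,\dots,KL+t$. For $x_0\le x<x_1$, both $v(x)$ and $v(x+L)$ are constant. On this range,
\[
\delta^{-x}\bigl(\sigma(x+1)-\sigma(x)\bigr)=\delta^{-x}\bigl(h(x+L)-h(x)\bigr)=\text{const}+x(1-\delta^L)\ln\rho,
\]
which is nonincreasing in $x$. So $\sigma$ is first nondecreasing and then nonincreasing on $[x_0,x_1]$, and its minimum there is at an endpoint. Thus $\sigma\ge0$ on $\cX$, and we have a certificate.

\emph{The bound on $j$.} By \eqref{eq:balance}, $\beta_K\le\alpha_K+\alpha_{K+1}\le2\rho^{KL}$. On the other hand, $\xi^*<\delta^{k_0L}\xi_0$ gives $\beta_K\ge\rho^{KL+m}\exp(|\xi_0|\delta^{-(j-1)L}/w_B)$. These two bounds yield \eqref{eq:jbound}.
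\end{proof}

\section{Sticky channels with general additive noise}

\subsection{The three regimes}

We restate the theorem before proving it.

\regimes*

\begin{proof}
For item 1, define $a$ by the formal power series
\[
\sum_xa(x)w^x=\frac1{(1-rw)\sum_zp_zw^z}=\frac1{p_0-\sum_{z=1}^L(rp_{z-1}-p_z)w^z},
\]
where $p_L=0$. Its coefficients are nonnegative because $rp_{z-1}\ge p_z$. We have $Q(y)=r^y$, so $g=0$ and $a(x)\le r^x/p_0$. Thus $a$ is a certificate. Item 2 follows from Lemmas~\ref{lem:rlc} and~\ref{lem:reduction}.

For item 3, assume first that $d=1$. Let $a$ be the certificate. We will show that $a(x)>0$, and hence $s(x)=0$, for all large $x$. For $y\ge0$ put
\[
u(y)=e^{g(y)},\qquad c(y)=r^{-y}a(y-m).
\]
By Lemma~\ref{lem:cert}, both sequences are bounded and $\inf u>0$. Let $S$ be the shift $(Su)(y)=u(y+1)$. Power series in $S$ with absolutely summable coefficients act on bounded sequences, and these operators commute. With $G(w)=\sum_{i=0}^mp_{m-i}w^i$, the convolution equation becomes
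\[
u=G(rS)c.
\]

\emph{A multiplier.} Define $\kappa(w)=\sum_{i=1}^L\kappa_iw^i$ by $(1-w)G(w)=p_m(1-\kappa(w))$. Then $\kappa_i=(p_{L-i}-p_{L-i-1})/p_m\ge0$, where $p_{-1}=0$, and $\kappa(1)=1$. The greatest common divisor of $\{i:\kappa_i>0\}$ is $d=1$. Since $\kappa(r)<1$, the series
\[
J(w)=\sum_{i\ge1}J_iw^i=\frac{\kappa(w)-\kappa(rw)}{1-\kappa(rw)}
\]
has exponentially decaying coefficients. They satisfy $J_i\ge(1-r^i)\kappa_i\ge0$ and $\sum_iJ_i=1$.

Let $T=(1-rS)^{-1}c$, which is bounded and nonnegative. Then $u=p_m(1-\kappa(rS))T$. Since $(1-J(w))(1-\kappa(rw))=1-\kappa(w)$, we obtain
\begin{equation}\label{eq:multiplier}
(1-J(S))u=G(S)(1-S)T=G(S)\bigl(c-(1-r)ST\bigr).
\end{equation}

\emph{An energy estimate.} Multiply \eqref{eq:multiplier} by $g(y)$ and sum over $0\le y<k$. Below, $O(1)$ terms are bounded independently of $k$. After reindexing, the right-hand side is
\[
\sum_{0\le x<k}s(x)\bigl(c(x+m)-(1-r)T(x+m+1)\bigr)+O(1).
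\]
This is bounded above, because $s(x)c(x+m)=0$ and $s,T\ge0$.

For the left-hand side, let $\psi(u)=u\ln u-u$ and $U=\sup_yu(y)$. Since $\psi'=\ln$ and $\psi''\ge1/U$ on $(0,U]$,
\[
g(y)\bigl(u(y)-u(y+i)\bigr)\ge\psi(u(y))-\psi(u(y+i))+\frac{(u(y+i)-u(y))^2}{2U}.
\]
The $\psi$ terms telescope to $O(i)$ when summed over $y<k$, and $\sum_iiJ_i<\infty$. Letting $k\to\infty$, we conclude that
\[
\sum_{i\ge1}J_i\sum_{y\ge0}\bigl(u(y+i)-u(y)\bigr)^2<\infty.
\]

\emph{Eventual positivity.} The integers $i$ for which $u(y+i)-u(y)\to0$ as $y\to\infty$ form a group. By the last display, it contains every $i$ with $\kappa_i>0$, so it is all of $\mathbb Z$. The series
\[
\frac1{G(rw)}=\frac{1-rw}{p_m(1-\kappa(rw))}
\]
has absolutely summable coefficients, and $c=G(rS)^{-1}u$. By dominated convergence, $c(y)-u(y)/G(r)\to0$. Since $\inf u>0$, we get $c(y)>0$ for all large $y$, as required.

\emph{The case $d>1$.} If $d=L$, the noise is uniform, and the certificate of Lemma~\ref{lem:rlc} has $s=0$ and the stated support. Otherwise $p_{kd+i}=p'_k/d$ for $0\le i<d$, where $p'$ is a nondecreasing distribution to which the case $d=1$ applies. Let $a'$ be its certificate at $r^d$, with associated functions $g'$ and $s'$. Put $a(kd)=d\,r^{(d-1)/2}a'(k)$, and $a=0$ off the multiples of $d$. For $0\le i<d$ we get $g(kd+i)=g'(k)+\lambda(i-\frac{d-1}2)$, and therefore
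\begin{equation}\label{eq:dilate}
s(kd+i)=\Bigl(1-\frac id\Bigr)s'(k)+\frac id\,s'(k+1).
\end{equation}
So $a$ is the certificate for $p$. It has the stated support, and $s(x)=0$ for all large $x$.
\end{proof}

\subsection{Two counterexamples}

\counter*

\begin{proof}
Throughout, $\lambda\to\infty$ and the constants in $O(1)$ are absolute.

For item 1, suppose that the certificate has $s=0$ for a sequence of values $r\to0$. Put $D_y=\ln(Q(y)/Q(y+1))$. The equation $s(x)=s(x+1)$ reads
\[
D_x+2D_{x+1}+2D_{x+2}=5\lambda.
\]
Since $P(x)\le r^x$, the optimal input tends to the point mass at $0$. Hence $D_0\to-\ln2$ and $D_1\to0$. The equations for $x=0,1,2$ give in turn
\[
D_2=5\lambda/2+O(1),\qquad 2D_3=D_0+D_1\to-\ln2,\qquad D_4=5\lambda/4+O(1).
\]
So $(Q(3)+Q(5))/Q(4)\to1/\sqrt2$. But $p_z\le p_{z-1}+p_{z+1}$ for all integers $z$, which implies $Q(4)\le Q(3)+Q(5)$. This contradiction and Lemma~\ref{lem:cert} prove item 1.

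For item 2, note that $p_0<1/8$, $p_3<1/7$, and $p_2>p_1>0.36$. Let $a$ be the certificate for the restricted alphabet $\cX=3\N$, for which $\cY=\N$. We will show that $s(x)>0$ whenever $3\nmid x$. Then $a$ is also the certificate for $\cX=\N$, and Lemma~\ref{lem:cert} gives the claim.

Since $p_1a(3k)=Q(3k+1)>0$, we have $s(3k)=0$ for all $k$. Put $\ell_k=-\ln a(3k)$, $\ell_{-1}=\ell_0$, and $\Delta_k=\ell_k-\ell_{k-1}$. Let $\Delta_k^\pm\ge0$ be the positive and negative parts of $\Delta_k$. As $g$ is bounded, $M=\sup_k|\Delta_k|$ is finite.

Up to $O(1)$, the function $-\ln Q$ equals $\min\{\ell_{k-1},\ell_k\}$ at $3k$, and equals $\ell_k$ at $3k+1$ and $3k+2$. So $s(3k)=0$ gives
\[
\ell_k-p_0\Delta_k^+-p_3\Delta_{k+1}^-=\lambda(3k+\mu)+O(1).
\]
Subtracting consecutive equations yields
\begin{equation}\label{eq:tropical}
(1-p_0)\Delta_{k+1}^+-(1-p_3)\Delta_{k+1}^-=3\lambda-p_0\Delta_k^++p_3\Delta_{k+2}^-+O(1).
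\end{equation}
Taking absolute values gives $6M/7\le3\lambda+M/7+O(1)$, so $M\le21\lambda/5+O(1)$. For large $\lambda$ the right-hand side of \eqref{eq:tropical} is then positive, so $\Delta_{k+1}>0$ for all $k\ge0$. Using \eqref{eq:tropical} again,
\[
\Delta_{k+1}=3\lambda-\frac{p_0}{1-p_0}(\Delta_k-3\lambda)+O(1)\ge\Bigl(3-\frac6{35}\Bigr)\lambda-O(1)\ge2.8\lambda.
\]
Finally, subtracting $s(3k+3)=0$ from $s(3k+2)$ and from $s(3k+1)$ gives
\[
s(3k+2)=p_1\Delta_{k+1}-\lambda+O(1),\qquad s(3k+1)=(p_1+p_2)\Delta_{k+1}-2\lambda+O(1).
\]
Both are positive for large $\lambda$, because $0.36\cdot2.8>1$.
\end{proof}

\begin{remark}
The choice $N=0$ also fails for some nondecreasing noise when $q=2$. In item 1, replace $Z$ by $dZ+Z'$, where $Z'$ is independent and uniform on $\{0,\dots,d-1\}$. Naive RLC coding gives $r_*\le1-r_*^{3d}$, which forces $r_*^d\to0$ as $d\to\infty$. By \eqref{eq:dilate}, $s$ does not vanish identically for large $d$.
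\end{remark}

\subsection{Asymptotic behavior near uniform noise}

\nearuniform*

\begin{proof}
Let $\eps=\|f\|_2$. We use the standard properties of projection onto a closed convex cone: $\|f^*\|_2\le\eps$, $\langle f,f^*\rangle=\|f^*\|_2^2$, and $\langle f-f^*,v\rangle\le0$ for every nondecreasing $v$. The last one gives
\begin{equation}\label{eq:projection}
\sum_zf_z^*=0,\qquad\sum_{z\ge i}f_z\le\sum_{z\ge i}f_z^*\quad\text{for all }i.
\end{equation}

All estimates below are uniform over $r\in[1/q,1/\varphi]$, an interval that contains $r_*$. Within this proof put $R=r^L$. The geometric distribution $\pi_k=(1-R)R^k$ has mean $\bar k=R/(1-R)$ and variance $V=R/(1-R)^2$. Whenever we write $kL+j$, we mean $0\le j\le m$.

Let $P_0(kL)=\pi_k$ be the naive RLC input, with output $Q_0(kL+j)=\pi_kp_j$. Let $s_0=s_g$ for the periodic function $g$ in \eqref{eq:g0}. By \eqref{eq:identity},
\begin{equation}\label{eq:gain}
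\ln\Phi_\infty(r)=\ln\frac r{1-R}+\Gamma,\qquad\Gamma=\sup_X\bigl\{-\E[s_0(X)]-D(P_Y\|Q_0)\bigr\}\ge0.
\end{equation}
We have $s_0(kL)=0$. The relative entropy between $p$ and any cyclic shift of $p$ is $O(\eps^2)$, so
\begin{equation}\label{eq:s0}
-s_0(kL+j)=\lambda L\sum_{z\ge L-j}f_z+O(\eps^2).
\end{equation}
We claim that $\Gamma=\Lambda/2+o(\eps^2)$, where $\Lambda=\lambda^2L^3V\|f^*\|_2^2$. Both bounds use the function
\[
\omega(kL+j)=\lambda L^2(k-\bar k)f^*_{m-j},
\]
which satisfies $\E_{Q_0}[\omega]=0$ and $\E_{Q_0}[\omega^2]=\Lambda+O(\eps^3)$.

\emph{Upper bound.} Let $X\sim P$ be optimal. By \eqref{eq:gain} and \eqref{eq:s0}, $D(P_Y\|Q_0)=O(\eps)$. Pinsker's inequality and successive solution of the convolution equations show that $P(x)-P_0(x)\to0$ for each $x$. Both probabilities are at most $r^x$, so
\begin{equation}\label{eq:close}
\sum_x(1+x)|P(x)-P_0(x)|=o(1).
\end{equation}
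The variational inequality for relative entropy gives
\[
D(P_Y\|Q_0)\ge\E[\omega(Y)]-\ln\E_{Q_0}[e^\omega]=\E[\omega(Y)]-\Lambda/2+O(\eps^3).
\]
For $x=kL+j$, \eqref{eq:projection} gives
\[
\frac1L\sum_{z=0}^m\omega(x+z)=\lambda L\sum_{z\ge L-j}f_z^*\ge\lambda L\sum_{z\ge L-j}f_z.
\]
Hence $-s_0(x)-\E[\omega(x+Z)]\le\zeta(x)$, where
\[
\zeta(x)=-s_0(x)-\lambda L\sum_{z\ge L-j}f_z-\sum_zf_z\omega(x+z)=O\bigl(\eps^2(1+x)\bigr).
\]
Since $\zeta(kL)$ is a constant multiple of $k-\bar k$, we have $\E_{P_0}[\zeta]=0$. By \eqref{eq:close}, $\E_P[\zeta]=o(\eps^2)$. Therefore $\Gamma\le\Lambda/2+o(\eps^2)$.

\emph{Lower bound.} Let $t_k=\lambda L^2(k+1)R^{k+1}$ for $0\le k\le\eps^{-1/2}$, and $t_k=0$ otherwise. Define $P$ by
\[
\sum_{x\le kL+j}\bigl(P(x)-P_0(x)\bigr)=-t_kf^*_{m-j}.
\]
Then $P$ has total mass $1$. Also $P(kL)=\pi_k(1+O(\sqrt\eps))$, and $P(kL+j)=t_k(f^*_{L-j}-f^*_{m-j})\ge0$ for $j\ge1$. So $P$ is a distribution when $\eps$ is small. By \eqref{eq:s0} and summation by parts,
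\[
-\E_P[s_0]=\lambda L\,\langle f,f^*\rangle\sum_kt_k+O(\eps^3)=\Lambda+O(\eps^3).
\]
For $k\le\eps^{-1/2}$ we have $t_{k-1}-t_k=\lambda L^2\pi_k(k-\bar k)$. So at $y=kL+j$, the convolution of $P-P_0$ with the uniform noise equals $\pi_k\omega(y)/L$, and
\[
P_Y(y)/Q_0(y)=1+\omega(y)+O\bigl(\eps^2(1+k)\bigr).
\]
The remaining outputs have $Q_0$-mass $O(\eps^3)$, and $P_Y/Q_0=1+O(\sqrt\eps)$ everywhere. Expanding the relative entropy gives $D(P_Y\|Q_0)=\Lambda/2+O(\eps^3)$. Thus $\Gamma\ge\Lambda/2-O(\eps^3)$, which proves the claim.

Finally, $\ln((q-1)r/(1-R))$ vanishes at $\lambda=\ln\varphi$, and its derivative in $\lambda$ is $-(1+mR)/(1-R)$. Solving $(q-1)\Phi_\infty(r_*)=1$ in \eqref{eq:gain} therefore gives
\[
-\ln r_*=\ln\varphi+\frac{1-R}{1+mR}\cdot\frac\Lambda2+o(\eps^2),
\]
with $R$ and $\Lambda$ evaluated at $r=1/\varphi$. Dividing by $\ln2$ completes the proof.
\end{proof}

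\subsection{Asymptotic behavior as $\tau\to\infty$}

\taurate*

\begin{proof}
Let $Q$ and $g$ belong to the certificate for $\tau$, with $Q$ extended by zero. Define $\tilde g$ on $\N$ by
\[
r^ye^{\tilde g(y)}=\sum_{k\ge0}r^{k\tau}Q(y-k\tau).
\]
If $k\tau\le x<(k+1)\tau$, then $\tilde g(x+z)\ge g(x-k\tau+z)$ for $0\le z\le m$. So $\tilde g$ is feasible for $\cX=\N$, and $W_\infty(r)\le M_{\tilde g}=W_\tau(r)/(1-r^\tau)$.

For the other inequality, add $nX'$ to the optimal input for $\tau$, where $X'$ is independent with $\Pr[X'=k]=(1-r^n)r^{nk}$. The new output determines both $X'$ and the old output. So $H(Y)-\lambda\E[Y]$ increases by $H(X')-\lambda n\E[X']=-\ln(1-r^n)$. This gives $W_\infty(r)\ge W_\tau(r)/(1-r^n)$.

Now take $r=2^{-C}$ and put $\Delta=(C-\Capa_q(\cN,\tau))\ln2\ge0$. Let $X_\tau$ be the capacity-achieving input for $\tau$. By \eqref{eq:Phi} and Lemma~\ref{lem:reduction},
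\[
-\Delta\,\E[X_\tau+1]\le\ln\bigl((q-1)\Phi_\tau(r)\bigr)\le-\Delta.
\]
The middle term equals $\ln(W_\tau(r)/W_\infty(r))$. Hence
\[
\frac{r^{\tau+m}}{\E[X_\tau+1]}\le\Delta\le-\ln(1-r^\tau).
\]
By Lemma~\ref{lem:cert}, $\Pr[X_\tau=x]\le2^{-x\Capa_q(\cN,2)}$. So $\E[X_\tau]$ is bounded independently of $\tau$, and $\Delta=\Theta(r^\tau)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

The argument adapts~\cite[Theorem 2.1]{Mit08} and~\cite[Theorem 1]{Kov26}.

By \eqref{eq:Phi} and $0\le I(X;Y)\le H(X)$, we have $r\le\Phi_\tau(r)\le r/(1-r)$. As a function of $\lambda>0$, $\ln\Phi_\tau$ is a finite supremum of affine functions with slopes at most $-1$. It is therefore continuous and strictly decreasing in $\lambda$. Since $\tau\ge2$, some input has $I(X;Y)>0$, so $\Phi_\tau(r)>1$ for $r$ close to $1$. This gives the existence and uniqueness of $r_*$ and the stated bounds.

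Put $\lambda_*=-\ln r_*$. Because $\E[X+1]\ge1$, the equation defining $r_*$ implies
\[
\lambda_*=\sup_X\frac{I(X;Y)+\ln(q-1)}{\E[X+1]},
\]
and the optimal input at $r_*$ attains this supremum. It remains to show that $\lambda_*$ is the capacity in nats.

\emph{Achievability.} By truncation and lower semicontinuity of mutual information, it suffices to consider inputs with finite support and rational probabilities. The constant-composition coding theorem~\cite[Chapter 6]{CK11} gives, for large $k$ divisible by the common denominator, codes with $e^{k(I(X;Y)-o(1))}$ words of length $k$ and type $P_X$, and vanishing error probability. Each word describes $k$ runs of total length $k\E[X+1]$. The symbols of these runs can be chosen in $q(q-1)^{k-1}$ ways, and they are received without error. Other blocklengths are reached by appending a bounded number of runs of length one.

\emph{Converse.} Consider a random input string of length $N$ with $M$ runs. The output reveals $M$ and the symbols of the runs. Their joint entropy is at most $\ln(qN)+\E[M]\ln(q-1)$. Conditionally on them, the runlengths pass through a memoryless channel, and the $i$-th run contributes at most $\lambda_*\E[X_i+1]-\ln(q-1)$ to the mutual information. The runlengths sum to $N$, so the total mutual information is at most $\lambda_*N+\ln(qN)$. Fano's inequality completes the proof. \qed

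\end{document}
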